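\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\EE}{\boldsymbol{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{1_{\{#1\}}}

\begin{document}
\title{On the Distribution and the Memory of Age of Information in Time-varying Updating Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Age of Information (AoI) measures how old the newest update held by a receiver is. Xu, Wang and Gautam derived its distribution in the $M_t/G/1/1$ queue with probabilistic preemption, under smoothness assumptions on the rates, the processing time and the initial state. They argued informally from their solution that the initial state is eventually forgotten. We remove all the smoothness assumptions and obtain the joint law of AoI, packet age and workload from two scalar Volterra equations. Our solution also allows time-varying processing times and preemption that depends on the elapsed service time. We then determine when the solution of the original model forgets its initial condition. It does so for every bounded sampling rate, every preemption schedule and every processing time distribution, with no moment condition. For processing times at most $1$ and sampling rates at most $\rho$, the worst-case exponential rate of forgetting is $(2+o(1))\sqrt{e\rho}\,e^{-\rho/2}$ as $\rho\to\infty$. If the sampling rate is only bounded by a nondecreasing function $L(t)$, all such systems forget if and only if $\int^\infty\sqrt{L(t)}\,e^{-L(t)/2}\dd t=\infty$. In particular, the original assumptions alone do not imply forgetting.
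\end{abstract}

\section{Introduction}

A monitor that tracks a physical process acts on the most recent sample it has received. The Age of Information (AoI) is the age of that sample \cite{kaul}, and a freshness requirement is usually a bound on the probability that the AoI exceeds a threshold. When sampling follows an energy supply or a duty cycle, this probability changes with time and stationary formulas do not give it.

Xu, Wang and Gautam \cite{xwg} computed the time-dependent AoI distribution $\Phi(t,x)$ of the $M_t/G/1/1$ queue with sampling rate $\lambda(t)$ and preemption probability $\theta(t)$. Their main result \cite[Theorem 1]{xwg} comes from partial differential equations (PDEs) for the joint law of the AoI, the packet age and the workload. It needs positive and piecewise differentiable sampling rates, piecewise differentiable preemption probabilities, a piecewise smooth processing time distribution with no atom at zero, and a regular initial law.

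The solution also takes the initial law as an input, and an operator seldom knows this law. The discussion of the theorem in \cite{xwg} argues that its influence dies out, and the design heuristic of that paper relies on this. The argument looks at the terms in which the initial law appears explicitly. However, the initial law also enters through a Volterra equation for the idle probability, which can pass its effect on indefinitely. So it remained to be decided whether, and after how long, the system parameters alone determine the AoI distribution.

We strengthen the theorem in both respects. Our results are the following.
\begin{itemize}
\item \textbf{(Exact solution without regularity):} Theorem \ref{thm:exact} gives the whole joint law of the state for measurable parameters and any initial law. The processing time distribution may vary with time, and preemption may depend on the elapsed service time.
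\item \textbf{(Forgetting without moment conditions):} Theorem \ref{thm:forget} shows that the model of \cite{xwg} forgets its initial condition whenever $\lambda$ is bounded. The processing time distribution is arbitrary and may have infinite mean. The convergence is uniform over all sampling and preemption schedules with the same bound.
\item \textbf{(Sharp worst-case rate):} For processing times at most $1$ and $\lambda\le\rho$, Theorem \ref{thm:rate} identifies the slowest possible rate of forgetting as $(2+o(1))\sqrt{e\rho}\,e^{-\rho/2}$. An on--off sampling schedule attains it.
\item \textbf{(Exact growth threshold):} Theorem \ref{thm:test} gives a necessary and sufficient condition on the allowed growth of $\lambda$. With processing times at most $1$, the bound $\lambda(t)\le2\log t+c\log\log t$ for large $t$ guarantees forgetting exactly when $c\le3$.
\end{itemize}

Section \ref{sec:related} discusses earlier work, and Section \ref{sec:model} sets up the model. Section \ref{sec:solution} contains the exact solution and the general forgetting theorem. Section \ref{sec:bounded} treats bounded processing times, and Section \ref{sec:conclusion} lists what remains open. The four theorems are proved in the appendices.

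\section{Related work}\label{sec:related}

\subsection{Distribution of AoI}

Inoue \emph{et al.} \cite{inoue} gave a general formula for the stationary AoI distribution, and Champati \emph{et al.} \cite{champati} studied violation probabilities in systems with small buffers. Moltafet \emph{et al.} \cite{moltafet25} found the moment generating function of the stationary AoI in the $M/G/1/1$ queue with probabilistic preemption. Akar \emph{et al.} \cite{akar} and Moltafet \emph{et al.} \cite{moltafet26} let the preemption probability depend on the elapsed service time and computed the stationary mean AoI, for one source and for several sources respectively. We take this form of preemption from them. Decomposing the AoI at the last delivery is usual in stationary analyses, and Theorem \ref{thm:exact} uses a time-dependent version of that decomposition.

\subsection{Time-varying queueing systems}

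The closest work is \cite{xwg}, whose state description and notation we keep. Karasakal \emph{et al.} \cite{karasakal} derived ordinary differential equations for the mean AoI in a priority queue with periodic rates and exponential service, and proved exponential convergence to a periodic steady state. Rates of forgetting for Markovian queues with time-varying parameters were studied by Granovsky and Zeifman \cite{gz}, among others. Without preemption, the admissions in our model form a Poisson process with dead time. Deger \emph{et al.} \cite{deger} analyzed the response of this process to time-varying and periodic inputs.

\subsection{Harmonic functions and delay equations}

We use the classical link between forgetting, coupling and the constancy of bounded harmonic functions \cite{lindvall}. For a constant sampling rate, our Proposition \ref{prop:liouville} is a case of the Choquet--Deny theorem \cite{cd}. That theorem rests on translation invariance, which a time-varying rate destroys.

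For unit processing times, the backward equation below is the time reversal of $y'(u)=\mu(u)(y(u-1)-y(u))$. Convergence of solutions of such equations was studied by de Bruijn \cite{debruijn}, Atkinson and Haddock \cite{ah}, and Krisztin \cite{krisztin}. Following the extremes of a solution over a moving window, as we do, is a standard device in that subject. We are not aware of an earlier proof of Proposition \ref{prop:liouville}, of the rate in Theorem \ref{thm:rate}, or of the test in Theorem \ref{thm:test}.

\section{System model and the backward equation}\label{sec:model}

\subsection{System model}

Packets are sampled at the points of a Poisson process on $(0,\infty)$ with rate $\lambda(t)$, and we put $\Lambda(r,t)=\int_r^t\lambda(u)\dd u$. A packet sampled at time $r$ has a processing time with distribution function $F_r$ and tail $\bar F_r=1-F_r$. There is one server and no buffer. A packet that finds the server idle is admitted. A packet that arrives at time $t$, while the packet sampled at time $r$ is in service, replaces it with probability $\theta(t,r)$ and is otherwise discarded. Given the sampling times, the processing times and the coins used for preemption are independent. An admitted packet with processing time zero is delivered at once.

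The AoI $\Delta(t)$ is $t$ minus the sampling time of the last delivered packet. The packet in service has age $A(t)$ and remaining workload $W(t)$. The server is idle exactly when $W(t)=0$, and then $A(t)=0$. All three processes are right-continuous. We write
\[
H(t,x,y,z)=\PP\big(\Delta(t)\le x,\ A(t)\le y,\ W(t)\le z\big),\qquad \Phi(t,x)=H(t,x,\infty,\infty).
\]
We assume only what is needed to define the system.

\begin{assum}\label{assum}
The rate $\lambda\ge0$ is locally integrable, $\theta$ is a Borel function with values in $[0,1]$, and $F_r$ is a distribution on $[0,\infty)$ that depends measurably on $r$. The initial state is finite, satisfies $A(0)\le\Delta(0)$, and is independent of the packets sampled after time $0$.
\end{assum}

The \emph{basic model} is the case $F_r=F$ and $\theta(t,r)=\theta(t)$, which is the model of \cite{xwg}. There, $S$ denotes a random variable with distribution $F$.

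\subsection{The backward equation}

To measure memory, we compare two copies of the basic model that have the same $\lambda$, $\theta$ and $F$ but different initial laws. A hat marks the second copy. The system \emph{forgets its initial condition} if $\Phi(t,x)-\hat\Phi(t,x)\to0$ as $t\to\infty$, for every $x$ and every pair of initial laws. Let
\[
\delta(t)=\sup_B\big|\PP(W(t)\in B)-\PP(\hat W(t)\in B)\big|
\]
be the total variation distance between the workloads.

\begin{lem}\label{lem:reduce}
The basic model has the following properties.

(a) $|\Phi(t,x)-\hat\Phi(t,x)|\le\delta(t-x)$ for $0\le x<t$.

(b) $\delta(t)=e^{-\int_0^t\lambda(u)\theta(u)\dd u}\,\delta^\circ(t)$, where $\delta^\circ$ refers to the non-preemptive system with rate $\lambda(1-\theta)$ and the same initial laws.

(c) Let $\theta=0$, and fix $t$ and a bounded Borel function $f$. Then $h(v)=\EE[f(W(t))\mid W(0)=v]$ is the unique bounded function that equals $f(v-t)$ for $v\ge t$, is absolutely continuous on $[0,t]$, and satisfies
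\begin{equation}\label{eq:back}
h'(v)=\lambda(v)\big(h(v)-\EE h(v+S)\big)
\end{equation}
almost everywhere on $[0,t]$.
\end{lem}
\begin{IEEEproof}
(a) Almost surely, $\Delta(t)\le x$ if and only if a packet sampled after $t-x$ is delivered by time $t$. This event is determined by $W(t-x)$ and the later packets.

(b) Toss the preemption coin of every packet on arrival. The packets allowed to preempt and the other packets form independent Poisson processes with rates $\lambda\theta$ and $\lambda(1-\theta)$. Feed both copies with the same packets. If a packet of the first kind arrives by time $t$, both copies admit it and $W(t)=\hat W(t)$. Otherwise both copies evolve as the non-preemptive system.

(c) Conditioning on the first arrival after $v\le t$ gives
\[
h(v)=e^{-\Lambda(v,t)}h(t)+\int_v^t\lambda(r)e^{-\Lambda(v,r)}\,\EE h(r+S)\dd r,
\]
which is the integrated form of \eqref{eq:back}. If $k(v)$ is the supremum over $[v,\infty)$ of the absolute difference of two solutions, then $k(v)\le2\int_v^t\lambda(u)k(u)\dd u$. Gronwall's inequality gives $k=0$.
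\end{IEEEproof}

\section{Solution and analysis}\label{sec:solution}

\subsection{Exact solution}

Let $r_0=-A(0)$ and $r_+=\max\{r,0\}$, and define
\[
\Pi(r,t)=e^{-\int_{r_+}^t\lambda(u)\theta(u,r)\dd u},\qquad
b(r,t)=\Pi(r,t)\bar F_r(t-r),\qquad
b_*(t)=\Pi(r_0,t)\ind{W(0)>t}.
\]
Thus $b(r,t)$ is the probability that a packet admitted at $r$ is still in service at $t$. The function $b_*(t)$ is the same probability for the initial packet, given the initial state.

\begin{thm}\label{thm:exact}
Suppose that Assumption \ref{assum} holds, and fix $t\ge0$ and $y,z\in[0,\infty]$. The equations
\begin{align}
\alpha(s)&=1-\EE\big[(1-\theta(s,r_0))b_*(s)\big]-\int_0^s\lambda(r)\big(1-\theta(s,r)\big)b(r,s)\,\alpha(r)\dd r,\label{eq:alpha}\\
\sigma(r)&=\ind{t-r\le y}\Pi(r,t)\big(F_r(t-r+z)-F_r(t-r)\big)+\int_r^t\lambda(s)\theta(s,r)b(r,s)\,\sigma(s)\dd s\label{eq:sigma}
\end{align}
have unique bounded Borel solutions on $[0,t]$. For either equation, the $n$-th successive approximation started from zero has error at most $\Lambda(0,t)^n/n!$. Put
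\begin{equation}\label{eq:Q}
Q(v)=e^{-\Lambda(v,t)}+\int_v^t\lambda(s)e^{-\Lambda(v,s)}\sigma(s)\dd s,\qquad 0\le v\le t.
\end{equation}
Then, for every $x\ge0$,
\begin{align}
H(t,x,y,z)={}&\int_{(t-x)_+}^t\lambda(r)\alpha(r)\int_{[0,t-r]}\Pi(r,r+s)\,Q(r+s)\dd F_r(s)\dd r\nonumber\\
&+\EE\big[I_0\ind{\Delta(0)\le x-t}+I_1\ind{A(0)\le x-t}\big],\label{eq:H}
\end{align}
where
\begin{align*}
I_0&=\ind{W(0)=0}Q(0)+\Pi(r_0,t)\ind{A(0)+t\le y,\ t<W(0)\le t+z}+\int_0^t\lambda(s)\theta(s,r_0)b_*(s)\sigma(s)\dd s,\\
I_1&=\ind{0<W(0)\le t}\,\Pi(r_0,W(0))\,Q(W(0)).
\end{align*}
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:exact}.
\end{IEEEproof}

The choice $y=z=\infty$ gives $\Phi(t,x)$. Equation \eqref{eq:H} then shows that $\Delta(t)$ has a density on $[0,t)$, bounded by $\lambda(t-x)F_{t-x}(x)$, even when the processing time is singular. Neither \eqref{eq:alpha} nor \eqref{eq:sigma} involves $x$, so two scalar equations give the whole AoI distribution at time $t$. The solution in \cite{xwg} needs a separate Volterra equation for each value of $t-x$. Negligible processing time, which is a separate model there, is the case $F_r(0)=1$.

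\subsection{Dependence on the initial condition}

For $x<t$ the second line of \eqref{eq:H} vanishes, but the initial law is still present in $\alpha$. The next theorem shows that a bounded sampling rate removes this dependence in the limit.

\begin{thm}\label{thm:forget}
Consider the basic model.

(i) Let $F$ be any distribution on $[0,\infty)$, and let $L,K<\infty$. There is a function $\varepsilon_K(t)\to0$, depending only on $F$, $L$ and $K$, such that
\[
\delta(t)\le\varepsilon_K(t)+\PP(W(0)>K)+\PP(\hat W(0)>K)
\]
for all $\lambda\le L$, all $\theta$ and all initial laws. Hence every system with bounded $\lambda$ forgets its initial condition.

(ii) Let $\lambda$ be bounded. The total variation distance between the laws of $(\Delta(t),A(t),W(t))$ tends to zero for every pair of initial laws if and only if $\Lambda(0,\infty)=\infty$.

(iii) Boundedness in (ii) cannot be replaced by any growth bound. For every nondecreasing unbounded function $L(t)>0$, there are $F$, a rate $\lambda(t)\le L(t)$ with $\Lambda(0,\infty)=\infty$, and two initial states of the non-preemptive system such that the total variation distance between $\Delta(t)$ and $\hat\Delta(t)$ exceeds $1/2$ for all large $t$.
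\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:forget}.
\end{IEEEproof}

When $\EE S<\infty$, forgetting follows from a familiar coupling. Feed the same packets to both copies and to an infinite-server queue, and wait until that queue is empty. When $\EE S=\infty$, the infinite-server queue may never empty again. Our proof uses the following result instead.

\begin{prop}\label{prop:liouville}
Let $\lambda\ge0$ be bounded and measurable, and let $F$ be any distribution on $[0,\infty)$. Every bounded, locally absolutely continuous function that satisfies \eqref{eq:back} almost everywhere on $[0,\infty)$ is constant.
\end{prop}

The uniformity in Theorem \ref{thm:forget}(i) yields an AoI distribution that depends on the parameters alone.

\begin{cor}\label{cor:limit}
In the basic model, let $\lambda\le L$ and $\theta$ be defined on the whole real line, and let $\EE S<\infty$. Let $\Phi_s$ be the AoI distribution of the system started idle at time $s$. Then $\Phi^*(t,x)=\lim_{s\to-\infty}\Phi_s(t,x)$ exists, and $\Phi(t,x)-\Phi^*(t,x)\to0$ as $t\to\infty$ for every initial law. If $\lambda$ and $\theta$ have period $p$, then so does $\Phi^*(\cdot,x)$.
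\end{cor}
\begin{IEEEproof}
Let $s'<s<t-x$. In the system started at $s'$, the event $W(s)>K$ requires a packet sampled at some $r\le s$ with processing time above $K+s-r$. Its probability is thus at most $L\int_K^\infty\bar F(u)\dd u$. Lemma \ref{lem:reduce}(a) and Theorem \ref{thm:forget}(i) give
\[
|\Phi_{s'}(t,x)-\Phi_s(t,x)|\le\varepsilon_K(t-x-s)+L\int_K^\infty\bar F(u)\dd u.
\]
So the limit exists. Taking $s=0$ and $s'\to-\infty$ gives $\Phi_0(t,x)-\Phi^*(t,x)\to0$, and forgetting extends this to every initial law. Periodicity follows from $\Phi_{s+p}(t+p,x)=\Phi_s(t,x)$.
\end{IEEEproof}

\section{Discussion on bounded processing times}\label{sec:bounded}

We now consider the basic model with bounded processing times, and choose the time unit so that $S\le1$. Both results of this section are governed by
\[
\gamma(\rho)=2\sqrt{e\rho}\;e^{-\rho/2}.
\]

\subsection{The worst-case rate of forgetting}

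\begin{thm}\label{thm:rate}
For every $\eta\in(0,1)$ there is $\rho_0$ such that the following holds for all $\rho\ge\rho_0$.

(i) For every $F$ on $[0,1]$, every $\lambda\le\rho$, every $\theta$, and all initial laws with workload at most $1$,
\[
|\Phi(t,x)-\hat\Phi(t,x)|\le\delta(t-x)\le2e^{-(1-\eta)\gamma(\rho)(t-x)},\qquad 0\le x<t.
\]

(ii) Let $S=1$, $\theta=0$ and $\omega=(\log\rho)/\rho$. Let $\lambda$ alternate between the value $\rho$ for a time $(1-\omega)/2$ and the value $0$ for a time $\omega$. There are two initial states with workload at most $1$, and a constant $c(\rho)>0$, such that
\[
\sup_{1\le x\le2}|\Phi(t,x)-\hat\Phi(t,x)|\ge c(\rho)\,e^{-(1+\eta)\gamma(\rho)t},\qquad t>2.
\]
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:rate}.
\end{IEEEproof}

In (ii), a packet admitted in one sampling slot keeps the server busy throughout the next slot. The server therefore uses only the even slots or only the odd slots, until it fails to admit a packet in the slot that is due. Longer slots make such a failure less likely. Longer silent periods stop the delays of successive admissions from adding up. The length $\omega=(\log\rho)/\rho$ balances these two effects, and part (i) shows that no other schedule or distribution has an asymptotically longer memory. For comparison, waiting for a unit interval without arrivals proves only a rate of $e^{-(1+o(1))\rho}$.

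\subsection{Unbounded sampling rates}

\begin{thm}\label{thm:test}
Let $L:[0,\infty)\to(0,\infty)$ be nondecreasing. Every basic model with $S\le1$ and $\lambda(t)\le L(t)$ forgets its initial condition if and only if
\begin{equation}\label{eq:test}
\int_0^\infty\sqrt{L(t)}\,e^{-L(t)/2}\dd t=\infty.
\end{equation}
If the integral is finite, then for every $\eta>0$ there are a system with $S=1$, $\theta=0$ and piecewise constant $\lambda(t)\le L(t)$, and two initial states, such that
\[
\limsup_{t\to\infty}\big|\Phi(t,3/2)-\hat\Phi(t,3/2)\big|\ge1-\eta.
\]
\end{thm}
\begin{IEEEproof}
See Appendix \ref{app:test}.
\end{IEEEproof}

If $L(t)=2\log t+c\log\log t$ for large $t$, the integrand has order $t^{-1}(\log t)^{(1-c)/2}$. Condition \eqref{eq:test} then holds exactly when $c\le3$.

\begin{rem}
The example can be made to satisfy Assumptions 1 and 2 of \cite{xwg}. In each copy the initial workload expires at the end of a silent period. Spreading it uniformly over that period, and giving $(\Delta(0),A(0))$ a smooth density, does not alter the admissions. Adding $\eta e^{-t}$ to $\lambda$ makes the rate positive and changes every probability by at most $\eta$. So those assumptions do not imply that the initial condition is forgotten.
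\end{rem}

\section{Concluding remarks and future research}\label{sec:conclusion}

The exact AoI distribution of the $M_t/G/1/1$ queue needs no smoothness assumption. In the basic model, a bounded sampling rate is enough to make it asymptotically independent of the initial state. The time this takes can be exponential in the product of the peak sampling rate and the largest processing time.

Three questions are not answered here. Theorem \ref{thm:forget} uses compactness and gives no explicit rate for unbounded processing times. Theorem \ref{thm:rate} determines the worst-case rate as $\rho\to\infty$, but not for each fixed $\rho$. Finally, Theorems \ref{thm:forget}--\ref{thm:test} concern the basic model, and their counterparts for preemption that depends on the elapsed service time remain to be found.

\begin{thebibliography}{99}
\bibitem{kaul} S. Kaul, R. Yates, and M. Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012, pp. 2731--2735.
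\bibitem{xwg} J. Xu, W. Wang, and N. Gautam, ``On the distribution of age of information in time-varying updating systems,'' arXiv:2507.03799, 2025.
\bibitem{inoue} Y. Inoue, H. Masuyama, T. Takine, and T. Tanaka, ``A general formula for the stationary distribution of the age of information and its application to single-server queues,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 12, pp. 8305--8324, 2019.
\bibitem{champati} J. P. Champati, H. Al-Zubaidy, and J. Gross, ``On the distribution of AoI for the GI/GI/1/1 and GI/GI/1/2* systems: Exact expressions and bounds,'' in \emph{Proc. IEEE INFOCOM}, 2019, pp. 37--45.
\bibitem{moltafet25} M. Moltafet, H. R. Sadjadpour, Z. Rezki, M. Codreanu, and R. D. Yates, ``AoI in M/G/1/1 queues with probabilistic preemption,'' in \emph{Proc. IEEE ISIT}, 2025.
\bibitem{akar} N. Akar, M. Moltafet, S. Ulukus, M. Codreanu, and R. D. Yates, ``Squeezing the most out of preemption for AoI minimization: Single-source case,'' arXiv:2607.19216, 2026.
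\bibitem{moltafet26} M. Moltafet, N. Akar, S. Ulukus, M. Codreanu, and R. D. Yates, ``Elapsed-service-time-aware preemption for age of information minimization,'' arXiv:2611.07151, 2026.
\bibitem{karasakal} B. Karasakal, A. Li, and E. Uysal, ``Age of information in time-varying multi-priority queues,'' arXiv:2605.26247, 2026.
\bibitem{gz} B. L. Granovsky and A. I. Zeifman, ``Nonstationary queues: Estimation of the rates of convergence,'' arXiv:math/0311142, 2003.
\bibitem{deger} M. Deger, M. Helias, S. Cardanobile, F. M. Atay, and S. Rotter, ``Non-equilibrium dynamics of stochastic point processes with refractoriness,'' arXiv:1002.3798, 2010.
\bibitem{lindvall} T. Lindvall, \emph{Lectures on the Coupling Method}. Wiley, 1992.
\bibitem{cd} G. Choquet and J. Deny, ``Sur l'\'equation de convolution $\mu=\mu*\sigma$,'' \emph{C. R. Acad. Sci. Paris}, vol. 250, pp. 799--801, 1960.
\bibitem{debruijn} N. G. de Bruijn, ``On some linear functional equations,'' \emph{Publ. Math. Debrecen}, vol. 1, pp. 129--134, 1950.
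\bibitem{ah} F. V. Atkinson and J. R. Haddock, ``Criteria for asymptotic constancy of solutions of functional differential equations,'' \emph{J. Math. Anal. Appl.}, vol. 91, pp. 410--423, 1983.
\bibitem{krisztin} T. Krisztin, ``A note on the convergence of the solutions of a linear functional differential equation,'' \emph{J. Math. Anal. Appl.}, vol. 145, pp. 17--25, 1990.
\bibitem{lp} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\end{thebibliography}

\appendices

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}

In both \eqref{eq:alpha} and \eqref{eq:sigma}, the kernel is bounded in absolute value by $\lambda$ evaluated at the integration variable. The $n$-th power of either integral operator therefore has supremum norm at most $\Lambda(0,t)^n/n!$. This proves uniqueness. It also proves the error bound once we exhibit solutions with values in $[0,1]$.

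The packets, marked with their processing times and coins, form a Poisson process $\mathcal N$, whose intensity measure we call $\nu$. The Mecke formula \cite[Theorem 4.1]{lp} states that
\[
\EE\sum_{p\in\mathcal N}\phi(p,\mathcal N)=\int\EE\,\phi(p,\mathcal N\cup\{p\})\,\nu(\mathrm dp)
\]
for every measurable $\phi\ge0$. An extra packet inserted at time $r$ is admitted with probability
\begin{equation}\label{eq:alphadef}
\alpha(r)=1-\EE\big[\big(1-\theta(r,r-A(r))\big)\ind{W(r)>0}\big].
\end{equation}
Its admission depends only on its coin and on the past. After its admission, the server state and the deliveries depend only on its processing time and on later packets. By the Mecke formula, the sampling time of the packet in service at time $s$ has the defective density $\lambda(r)\alpha(r)b(r,s)$ on $(0,s]$. The only other packet that can be in service is the initial one. Substituting both cases into \eqref{eq:alphadef} at time $s$ gives \eqref{eq:alpha}.

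Let $B=\{A(t)\le y,\ W(t)\le z\}$. Given an admission at time $r$, let $\sigma(r)$ be the probability that $B$ occurs and nothing is delivered in $[r,t]$. On this event the admitted packet is either still in service at $t$, or is preempted at some time $s\in(r,t]$. The preemption time has density $\lambda(s)\theta(s,r)b(r,s)$, so $\sigma$ solves \eqref{eq:sigma}. Given that the server is idle at $v$, conditioning on the next arrival shows that $Q(v)$ is the probability that $B$ occurs and nothing is delivered in $(v,t]$.

We now split $B\cap\{\Delta(t)\le x\}$ according to the last delivery in $(0,t]$.
\begin{itemize}
\item \emph{It is that of a packet sampled at $r>0$.} Then $r\ge t-x$. The packet is admitted, has a processing time $s\le t-r$, is not preempted, and is followed by no delivery in $(r+s,t]$. The Mecke formula gives the first line of \eqref{eq:H}.
\item \emph{It is that of the initial packet.} Then $\Delta(t)=A(0)+t$. Given the initial state, this case occurs together with $B$ with probability $I_1$.
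\item \emph{There is no delivery.} Then $\Delta(t)=\Delta(0)+t$. The server starts idle, or the initial packet is still in service at $t$, or that packet is preempted. These possibilities give the three terms of $I_0$.
\end{itemize}
Adding the three cases proves \eqref{eq:H}. \hfill\IEEEQED

\section{Proofs of Proposition \ref{prop:liouville} and Theorem \ref{thm:forget}}\label{app:forget}

\subsection{Bounded solutions are constant}

Let $\lambda\le L$, and let $h$ be as in Proposition \ref{prop:liouville}. If $\Lambda(0,\infty)<\infty$, then $h'$ is integrable and $h$ has a limit $c$. The bounded function $k(v)=\sup_{u\ge v}|h(u)-c|$ satisfies $k(v)\le2\int_v^\infty\lambda(u)k(u)\dd u$, so $k=0$ by Gronwall's inequality.

Assume now that $\Lambda(0,\infty)=\infty$. Under $\PP_v$, let $V_0=v$, let $T_n$ be the first arrival after $V_n$, and let $V_{n+1}=T_n+S_n$ with independent $S_n\sim F$. Then $(V_n)$ is a Markov chain and $V_n\to\infty$ almost surely. A bounded Borel function $h$ is a locally absolutely continuous solution of \eqref{eq:back} if and only if
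\[
h(v)=\int_v^\infty\lambda(r)e^{-\Lambda(v,r)}\,\EE h(r+S)\dd r=\EE_vh(V_1)\qquad\text{for all }v.
\]
Suppose that such an $h$ is not constant.

\emph{Step 1: Reduction to limits $0$ and $1$.} The bounded martingale $h(V_n)$ converges to a limit $h_\infty$, and $h(v)=\EE_vh_\infty$. So for some $c$ the function $v\mapsto\PP_v(h_\infty>c)$ is not constant. By the Markov property it is again a solution, and we replace $h$ by it. Now $0\le h\le1$, and L\'evy's zero--one law shows that $h(V_n)$ tends to $0$ or to $1$ almost surely. Since $h$ is not constant, each limit has positive probability from some starting point. As $V_n\to\infty$, there are $v_0$ and $s_0>0$ with
\[
h(v_0)\le\tfrac18,\qquad h(v_0+s_0)\ge\tfrac78.
\]
Equation \eqref{eq:back} also gives $h'\le Lh$, so
\begin{equation}\label{eq:harnack}
\max_{[v,v+s]}h\le e^{Ls}h(v).
\end{equation}

\emph{Step 2: An inequality for window maxima.} Let $\psi(u)=(2u-1)_+$, which is convex and nondecreasing. For $s>0$ put $M_s(v)=\max_{u\in[v,v+s]}\psi(h(u))$. We claim that for every $r$,
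\begin{equation}\label{eq:win1}
M_s(r)\le\EE M_s(r+S)+\bar F(s)\ind{h(r+s)>1/2}.
\end{equation}
Let $u$ be the largest maximizer of $h$ on $[r,r+s]$.

If $u<r+s$, then $h(u)\le\EE h(u+S)$. Indeed, both sides are continuous in $u$, so otherwise \eqref{eq:back} would make $h$ nondecreasing just to the right of $u$. Jensen's inequality now gives $M_s(r)\le\EE\psi(h(u+S))\le\EE M_s(r+S)$.

If $u=r+s$, then $u\in[r+S,r+S+s]$ whenever $S\le s$. Hence $\EE M_s(r+S)\ge F(s)M_s(r)$. Moreover $M_s(r)=\psi(h(r+s))\le\ind{h(r+s)>1/2}$. This proves \eqref{eq:win1}.

Next we include the wait for an arrival. Let $u$ maximize $h$ on $[v,v+s]$. On $\{T_0\le u\}$ we have $M_s(v)\le M_s(T_0)$, and we apply \eqref{eq:win1} at $r=T_0$. Given $T_0>u$, the variable $V_1$ has the law that it has under $\PP_u$. Jensen's inequality then gives $M_s(v)=\psi(h(u))\le\EE_v[M_s(V_1)\mid T_0>u]$. Together,
\begin{equation}\label{eq:win2}
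M_s(v)\le\EE_vM_s(V_1)+\bar F(s)\,\PP_v\big(h(T_0+s)>1/2\big).
\end{equation}

\emph{Step 3: A contradiction.} Start the chain at $v_0$, and let $\tau=\min\{n:h(V_n)>1/2\}$. The maximal inequality gives $\PP(\tau<\infty)\le1/4$. Define
\[
G(s)=\sum_{n\ge0}\PP\big(n<\tau,\ h(T_n+s)>1/2\big).
\]
Since $S_n$ is independent of $T_n$ and of $\{n<\tau\}$,
\begin{equation}\label{eq:Gint}
\int G(s)\dd F(s)=\sum_{n\ge0}\PP(\tau=n+1)\le\tfrac14.
\end{equation}
On the other hand, iterating \eqref{eq:win2} gives, for $s\ge s_0$ and every $m$,
\[
\tfrac34\le M_s(v_0)\le\EE M_s(V_{\min\{\tau,m\}})+\bar F(s)\sum_{n<m}\PP\big(n<\tau,\ h(T_n+s)>1/2\big).
\]
On $\{\tau=\infty\}$ we have $h(V_n)\to0$, so $M_s(V_n)\to0$ by \eqref{eq:harnack}. The first term on the right therefore has upper limit at most $1/4$ as $m\to\infty$. It follows that $\bar F(s)>0$ and $G(s)\ge1/(2\bar F(s))\ge1/(2\bar F(s_0))$ for all $s\ge s_0$. Thus $\int_{(s_0,\infty)}G\dd F\ge1/2$, which contradicts \eqref{eq:Gint}. \hfill\IEEEQED

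\subsection{Proof of parts (i) and (ii)}

Let $\varepsilon_K(t)$ be the supremum of $\delta(t)$ over $\lambda\le L$, $\theta=0$ and deterministic initial workloads in $[0,K]$. Lemma \ref{lem:reduce}(b) and conditioning on the initial workloads give the inequality in (i).

Suppose that $\varepsilon_K(t)\not\to0$. By Lemma \ref{lem:reduce}(c) there are $c>0$, times $t_n\to\infty$, rates $\lambda_n\le L$, and functions $h_n:[0,\infty)\to[0,1]$ such that $h_n$ solves \eqref{eq:back} with rate $\lambda_n$ on $[0,t_n]$ and has oscillation at least $c$ on $[0,K]$. Each $h_n$ is $L$-Lipschitz on $[0,t_n]$. Along a subsequence, $h_n\to h$ locally uniformly and $\lambda_n\to\lambda$ weakly* in $L^\infty$, with $0\le\lambda\le L$. By dominated convergence, $h_n-\EE h_n(\cdot+S)$ tends to $h-\EE h(\cdot+S)$ in $L^1$ on bounded intervals. We can therefore pass to the limit in
\[
h_n(v)-h_n(0)=\int_0^v\lambda_n(r)\big(h_n(r)-\EE h_n(r+S)\big)\dd r.
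\]
So $h$ is a bounded nonconstant solution on $[0,\infty)$, contrary to Proposition \ref{prop:liouville}. Hence $\varepsilon_K(t)\to0$. Letting $K\to\infty$ shows that $\delta(t)\to0$ for all initial laws, and Lemma \ref{lem:reduce}(a) completes (i).

For (ii), let $\Lambda(0,\infty)=\infty$. Couple the copies so that $W(u)=\hat W(u)$ with probability $1-\delta(u)$, and feed them the same packets after time $u$. When the workloads agree, the full states agree from the first delivery of a packet sampled after $u$. Such a delivery occurs almost surely, because there are infinitely many admissions and each admitted packet is delivered with conditional probability at least $\EE e^{-LS}>0$. The upper limit of the distance is thus at most $\delta(u)$ for every $u$, so it is zero.

If $\Lambda(0,\infty)<\infty$, start both copies idle with $\Delta(0)=2$ and $\hat\Delta(0)=1$. Then $\PP(\Delta(t)=t+2)\ge e^{-\Lambda(0,\infty)}$, while $\hat\Delta(t)\le t+1$. \hfill\IEEEQED

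\subsection{Proof of part (iii)}

Choose integers $1\le k_1<k_2<\cdots$ with $L(k_m)\ge2m$. Let $S=2k_M-1/2$, where $\PP(M\ge m)=1/m$ for integers $m\ge1$. Let $\lambda=L(j)$ on slot $[j,j+1/2)$ for each integer $j\ge0$, and let $\lambda=0$ elsewhere.

A packet admitted in slot $j$ is delivered in the silent period just before slot $j+2k_M$. The next admission occurs in that slot unless the slot has no arrival. Start with $W(0)=j$, and put $J_n=j+2\sum_{i=1}^nk_{M_i}$ with independent copies $M_i$ of $M$. The probability that some admission occurs in a slot whose parity differs from that of $j$ is at most $\sum_{n\ge0}\EE e^{-L(J_n)/2}$. For $n\ge1$ we have $L(J_n)/2\ge\max_{i\le n}M_i$, and
\[
\sum_{n\ge1}\EE e^{-\max_{i\le n}M_i}\le\sum_{m\ge1}e^{-m}\sum_{n\ge1}\Big(\frac m{m+1}\Big)^n=\sum_{m\ge1}me^{-m}<\infty.
\]
By dominated convergence the bound tends to zero as $j\to\infty$. Take $W(0)=j$ and $\hat W(0)=j+1$, with $j$ so large that both bounds are below $1/5$. For large $t$, the integer $\lfloor t-\Delta(t)\rfloor$ has the parity of $j$ with probability above $3/4$ in the first copy and below $1/4$ in the second. \hfill\IEEEQED

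\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

Throughout this appendix, $\gamma=\gamma(\rho)$.

\subsection{The upper bound}

\begin{lem}\label{lem:contract}
For every $\eta\in(0,1)$ there are an integer $n$ and a number $\rho_0$ with the following property. If $\rho\ge\rho_0$, $S\le1$, $\lambda\le\rho$ on $[t,t+n]$, and $W(t),\hat W(t)\le1$, then
\[
\delta(t+n)\le\big(1-(1-\eta)n\gamma\big)\delta(t).
\]
\end{lem}

The workload is a Markov process, so $\delta$ is nonincreasing. The lemma thus gives $\delta(t)\le e^{-(1-\eta)\gamma(t-n)}$. As $n\gamma\le\log2$ for large $\rho$, Theorem \ref{thm:rate}(i) follows.

\begin{IEEEproof}[Proof of Lemma \ref{lem:contract}]
We may take $t=0$ and, by Lemma \ref{lem:reduce}(b), $\theta=0$. Let $h$ be as in Lemma \ref{lem:reduce}(c), with horizon $n$ and $0\le f\le1$. Put
\[
D=1-\Big(\max_{[0,1]}h-\min_{[0,1]}h\Big).
\]
Since $|\EE h(W(0))-\EE h(\hat W(0))|\le(1-D)\delta(0)$, it suffices to show that $D\ge(1-\eta)n\gamma$. We may assume that $D\le n\gamma$. Fix integers $J\ge1$ and $n\ge2J+4$, to be chosen at the end. All statements below hold for $\rho$ large in terms of $J$ and $n$, and the $o(1)$ terms are uniform in $\lambda$, $F$ and $f$.

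Reverse time by setting $Y(u)=h(n-u)$, $Z(u)=\EE Y(u-S)$ and $\mu(u)=\lambda(n-u)$. Then
\begin{equation}\label{eq:Y}
Y'=\mu\,(Z-Y)\quad\text{a.e. on }[0,n],\qquad 0\le\mu\le\rho,\qquad 0\le Y,Z\le1.
\end{equation}
The function $Y$ is continuous on $[0,n]$, and $Z$ is continuous on $[1,n]$. We use two facts, which also hold for the pair $(1-Y,1-Z)$.

(F1) If $Y\ge c$ and $Z\ge c$ on an interval, then $e^{\rho u}(Y(u)-c)$ is nondecreasing there. This is immediate from \eqref{eq:Y}.

(F2) For $0\le a\le n-1$, we have $Y\ge\min_{[a,a+1]}Y$ on $[a,n]$. Indeed, the Markov property gives $h(w)=\EE[h(v+W(v))\mid W(0)=w]$, and $W(v)\le1$ when $w\le v+1$. Take $v=n-a-1$.

By (F2), every closed unit interval in $[0,n]$ contains a point where $Y\le D$ and a point where $Y\ge1-D$. Define $\epsilon$, $q$ and $\kappa$ by
\[
\epsilon=\rho e^{-\rho/2},\qquad q=\rho^{-1/4},\qquad(1-\epsilon)e^{-\rho(1/2-\kappa)}=\epsilon.
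\]
Then $\kappa\sim(\log\rho)/\rho$ and $D<q\epsilon$.

\emph{Step 1: There are two crossings per unit time.} Call $u\in[0,n]$ \emph{low} if $Y(u)\le\epsilon$ and \emph{high} if $Y(u)\ge1-\epsilon$. A \emph{crossing} is an open interval with one low and one high endpoint on which $\epsilon<Y<1-\epsilon$. By (F1) with $c=0$, a crossing has length at least $1/2-\kappa$. List the crossings in order as $(\tau_i,\tau_i')$, $i\ge1$.

The types of the $\tau_i$ alternate, and the first point after $\tau_i$ of the same type is $\tau_{i+1}'$. Every unit interval contains both types, so $\tau_1\le1$. For the same reason, if $\tau_i+1<n$, then crossing $i+1$ exists and $\tau_{i+1}'\le\tau_i+1$. By induction, for $1\le i\le N:=2n-4$ we have $\tau_i+1<n$ and
\begin{equation}\label{eq:d}
\tfrac12-\kappa\le d_i:=\tau_{i+1}-\tau_i\le\tfrac12+\kappa.
\end{equation}

Let $(Y_i,Z_i)=(Y,Z)$ if $\tau_i$ is high, and $(Y_i,Z_i)=(1-Y,1-Z)$ otherwise. Then $Y_{i+2}=Y_i$, $Y_i(\tau_i)=1-\epsilon$ and $Y_i(\tau_{i+1})=\epsilon$. Let $m_i\le D$ be the minimum of $Y_i$ on $[\tau_i,\tau_i+1]$, and let $\tau_i+x_i$ be the first point where it is attained. Three crossings do not fit in a unit interval, so
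\[
\tfrac12-\kappa\le x_i\le d_i.
\]
By (F2), $Y_i\ge m_i$ on $[\tau_i,n]$. Hence $m_i\ge m_{i-2}$, and
\begin{equation}\label{eq:tele}
\sum_{i=3}^N(m_i-m_{i-2})\le m_{N-1}+m_N\le D.
\end{equation}
The rest of the proof bounds these increments from below.

\emph{Step 2: The position of the minimum.} We first show that short processing times are rare. Let $\underline Y(u)=\min_{[\tau_1,u]}Y_1$. At almost every $u$, either $\underline Y'=0$, or $\underline Y=Y_1$ and $\underline Y'=Y_1'$. Thus $\underline Y'\ge-\rho\underline Y$. For $u\ge\tau_1+1/4$ we have $Z_1(u)\ge F(1/4)\underline Y(u)$, which improves this to $\underline Y'\ge-\rho(1-F(1/4))\underline Y$. Integrating up to $\tau_2$ gives
\[
\epsilon\ge(1-\epsilon)\exp\big(-\rho d_1+\rho F(1/4)(d_1-1/4)\big).
\]
So $F(1/4)(d_1-1/4)\le2\kappa$ by \eqref{eq:d}, and therefore $F(1/4)\le q$. With $s_0=\min\{s:F(s)\ge2q\}\le1$ we obtain
\begin{equation}\label{eq:quantile}
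\PP(1/4<S\le s_0)\ge q,\qquad\PP(S\ge s_0)\ge1-2q.
\end{equation}

Let $4\le i\le N$ and $u=\tau_i+x_i$, so that $u>1$. We have $Z_i(u)\le Y_i(u)$, since otherwise $Y_i$ would be nondecreasing just before its first minimizer. Hence $Z_i(u)\le D<q\epsilon$. By \eqref{eq:quantile}, $Y_i(u-s)\le\epsilon$ for some $s\in(1/4,s_0]$. Now $u-s<\tau_i+1/4+\kappa<\tau_i'$, and $Y_i>\epsilon$ on $(\tau_{i-1},\tau_i')$. So $u-s\le\tau_{i-1}$, which gives
\begin{equation}\label{eq:xi}
x_i+d_{i-1}\le s_0.
\end{equation}

\emph{Step 3: Earlier descents slow down the current one.} Put
\[
P_i(x)=e^{\rho x}Y_i(\tau_i+x),\qquad\beta_i=\rho^{-1/2}e^{\rho(1/2-x_i)}.
\]
By (F1), $P_i$ is nondecreasing, and $P_i(0)=1-\epsilon$. Let $5\le i\le N$, $x\in[2\kappa,d_i]$ and $s\in[s_0,1]$. Then $\tau_i+x-s=\tau_{i-2}+\xi$, where $\xi=x+d_{i-1}+d_{i-2}-s$. By \eqref{eq:d}, and by \eqref{eq:xi} for $i$ and $i-1$,
\[
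x-2\kappa\le\xi\le x+1-x_i-x_{i-1}.
\]
We have $Y_i(\tau_{i-2}+\xi)=e^{-\rho\xi}P_{i-2}(\xi)$ and $\rho e^{-\rho(1-x_i-x_{i-1})}=1/(\beta_i\beta_{i-1})$. Averaging over $s$ with \eqref{eq:quantile} yields
\begin{equation}\label{eq:input}
\rho e^{\rho x}Z_i(\tau_i+x)\ge\frac{1-2q}{\beta_i\beta_{i-1}}\,P_{i-2}(x-2\kappa).
\end{equation}

Where $Z_i\le Y_i$, equation \eqref{eq:Y} gives $P_i'(x)\ge\rho e^{\rho x}Z_i(\tau_i+x)$. Where $Z_i>Y_i$, it gives $P_i'\ge\rho P_i$. The latter set has measure at most $2\kappa$ in $[0,d_i]$, because $P_i(d_i)=\epsilon e^{\rho d_i}\le e^{2\rho\kappa}P_i(0)$. Integrate \eqref{eq:input} over the complement of this set. Since $P_{i-2}$ is nondecreasing, we get
\[
P_i(x)\ge1-\epsilon+\frac{1-2q}{\beta_i\beta_{i-1}}\int_0^{(x-4\kappa)_+}P_{i-2}(\xi)\dd\xi,\qquad0\le x\le d_i.
\]
Let $\bar x=1/2-\kappa$ and $2J+3\le i\le N$. Applying this inequality $J$ times gives
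\begin{equation}\label{eq:R}
\beta_iP_i(\bar x)\ge(1-o(1))R_i,\qquad R_i:=\beta_i\sum_{j=0}^J\frac1{2^jj!}\prod_{k=0}^{2j-1}\frac1{\beta_{i-k}}.
\end{equation}

\emph{Step 4: Summing the increments.} As $\tau_i+\bar x\ge\tau_{i-2}+1$, both $Y_i$ and $Z_i$ are at least $m_{i-2}$ on $[\tau_i+\bar x,n]$. Also $Y_i(\tau_i+\bar x)\ge\epsilon$ and $m_{i-2}\le q\epsilon$. So (F1) gives
\[
m_i-m_{i-2}\ge e^{-\rho(x_i-\bar x)}\big(Y_i(\tau_i+\bar x)-m_{i-2}\big)\ge(1-q)e^{-\rho x_i}P_i(\bar x).
\]
Since $e^{-\rho x_i}=\beta_i\gamma/(2\sqrt e)$, we conclude from \eqref{eq:tele} and \eqref{eq:R} that
\begin{equation}\label{eq:Dlow}
D\ge(1-o(1))\frac{\gamma}{2\sqrt e}\sum_{i=2J+3}^NR_i.
\end{equation}
As $D\le n\gamma$, each $R_i$ in this sum is at most $4n$. The terms $j=0$ and $j=1$ show that $R_i\ge\beta_i$ and $R_{i+1}\ge1/(2\beta_i)$. Hence $|\log\beta_i|\le\log(8n)$ for $2J+3\le i\le N-1$.

Let $\mathcal I=\{4J+3,\dots,N-1\}$, which has $K=2n-4J-7$ elements, and let $\beta$ be the geometric mean of the $\beta_i$ over $\mathcal I$. Shifting the index down by $k\le2J$ changes $\sum_{i\in\mathcal I}\log\beta_i$ by at most $4J\log(8n)$. The arithmetic--geometric mean inequality, applied separately for each $j$, gives
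\[
\sum_{i\in\mathcal I}R_i\ge K(8n)^{-8J^2/K}\sum_{j=0}^J\frac{\beta^{1-2j}}{2^jj!}.
\]
The last sum exceeds $2>\sqrt e$ unless $\beta\in[1/4,2]$. On that interval it converges uniformly, as $J\to\infty$, to $\beta e^{1/(2\beta^2)}\ge\sqrt e$. Choose $J$ so that the sum is at least $(1-\eta/3)\sqrt e$ for all $\beta>0$. Then choose $n$ so that $K(8n)^{-8J^2/K}\ge(1-\eta/3)2n$. For large $\rho$, \eqref{eq:Dlow} now gives $D\ge(1-\eta)n\gamma$.
\end{IEEEproof}

\subsection{The lower bound}

Let $\ell=(1-\omega)/2$ and $T=(1+\omega)/2$, so that $\lambda=\rho$ on the slots $[jT,jT+\ell)$ and $2T=1+\omega$. We construct a slowly growing solution of \eqref{eq:back} that changes sign from slot to slot.

For $0\le\nu\le2\gamma$, define $P$ on $[-\omega,1/2]$ by $P=0$ on $[-\omega,0]$ and
\[
P(x)=1-e^{-\rho x}-(1+\nu)\int_0^{(x-\omega)_+}P(\xi)\dd\xi,\qquad0\le x\le\tfrac12.
\]
This determines $P$ in steps of length $\omega$, continuously in $\nu$. Let $\varphi(x)=1-\nu e^{\rho x}P(x)$. Then $\varphi=1$ on $[-\omega,0]$. Differentiating and using $e^{\rho\omega}=\rho$ gives
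\begin{equation}\label{eq:phi}
\varphi'(x)=\rho\big(\varphi(x)-(1+\nu)\varphi(x-\omega)\big),\qquad0<x<\ell.
\end{equation}

For large $\rho$ we have $\nu\le1/2$, so $\sup|P|\le1+\frac34\sup|P|$ and $|P|\le4$. The function $\tilde P(x)=P(x)+e^{-\rho x}$ therefore satisfies
\[
\tilde P(x)=1-\int_0^x\tilde P(\xi)\dd\xi+O(\nu+\omega+1/\rho),\qquad0\le x\le\tfrac12.
\]
By Gronwall's inequality, $\tilde P(x)=e^{-x}+o(1)$ uniformly in $x$ and $\nu$. Hence $P(\ell)\to e^{-1/2}$. Since $e^{\rho\ell}=e^{\rho/2}/\sqrt\rho$,
\[
\varphi(\ell)=1-(2+o(1))\,\nu/\gamma.
\]
The quantity $\varphi(\ell)+\sqrt{1+\nu}$ equals $2$ at $\nu=0$, and is negative at $\nu=(1+\eta)\gamma$ for large $\rho$. Fix a value $\nu\in(0,(1+\eta)\gamma)$ at which it vanishes. Put $\zeta=\sqrt{1+\nu}$ and
\[
h(jT+x)=(-\zeta)^j\varphi(x),\qquad j\ge0,\quad-\omega\le x\le\ell.
\]
This function is continuous because $\varphi(\ell)=-\zeta$, and it is constant on the silent periods. For $0\le x\le\ell$ we have $h(jT+x+1)=(-\zeta)^j(1+\nu)\varphi(x-\omega)$. By \eqref{eq:phi}, $h$ solves \eqref{eq:back} with $S=1$. As $\zeta^{1/T}\le e^\nu$, we also have $|h'(v)|\le C(\rho)e^{\nu v}$ for some constant $C(\rho)$.

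Take $W(0)=0$ and $\hat W(0)=T$. Lemma \ref{lem:reduce}(c), with $f(z)=h(t+\min\{z,1\})$, gives
\begin{align*}
2\le h(0)-h(T)&=\EE h(t+W(t))-\EE h(t+\hat W(t))\\
&=\int_0^1h'(t+z)\big(\PP(W(t)>z)-\PP(\hat W(t)>z)\big)\dd z.
\end{align*}
For $t>1$ and $0\le z\le1$, both $\PP(W(t)>z)$ and $\Phi(t+1,2-z)$ equal the probability of an admission in $(t+z-1,t]$. Therefore
\[
2\le C(\rho)e^{\nu(t+1)}\sup_{1\le x\le2}\big|\Phi(t+1,x)-\hat\Phi(t+1,x)\big|,
\]
which proves Theorem \ref{thm:rate}(ii). \hfill\IEEEQED

\section{Proof of Theorem \ref{thm:test}}\label{app:test}

\subsection{Sufficiency}

If $L$ is bounded, Theorem \ref{thm:forget} applies. Suppose that $L(t)\to\infty$ and that \eqref{eq:test} holds. By dominated convergence it is enough to consider deterministic initial states, and then both workloads are at most $1$ from some time on. Lemma \ref{lem:contract} with $\eta=1/2$ gives, for all large $k$,
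\[
\delta(kn)\le\Big(1-\frac n2\gamma(L(kn))\Big)\,\delta((k-1)n).
\]
The function $\gamma(L(t))$ is eventually nonincreasing and has infinite integral, so $\sum_k\gamma(L(kn))=\infty$. Hence $\delta(t)\to0$, and Lemma \ref{lem:reduce}(a) applies.

\subsection{Necessity}

Suppose that the integral in \eqref{eq:test} is finite, so that $L(t)\to\infty$. For a large $t_0$, put
\[
L_j=L(t_0+j/2),\qquad\rho_j=\min_{0\le i\le j}(L_i+j-i),\qquad j\ge0.
\]
Then $L_0\le\rho_j\le L_j$ and $\rho_j\le\rho_{j+1}\le\rho_j+1$. For an absolute constant $C$,
\begin{equation}\label{eq:small}
\sum_{j\ge0}\gamma(\rho_j)\le\sum_{i\ge0}\sum_{k\ge0}\gamma(L_i+k)\le C\sum_{i\ge0}\gamma(L_i)\longrightarrow0\qquad\text{as }t_0\to\infty.
\end{equation}

Let $\omega_j=(\log\rho_j)/\rho_j$ and $\omega_{-1}=\omega_0$, and define
\[
t_{j+1}=t_j+\frac{1+\omega_j}2,\qquad\ell_j=\frac{1-\omega_{j-1}}2,\qquad c_j=\frac{\omega_j+\omega_{j+1}}2.
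\]
Let $\lambda=\rho_j$ on slot $[t_j,t_j+\ell_j)$, and let $\lambda=0$ outside the slots. Since $t_j\ge t_0+j/2$, we have $\lambda(t)\le L(t)$. Take $S=1$, $\theta=0$, $W(0)=t_0$ and $\hat W(0)=t_1$.

Slot $j+1$ ends at time $t_j+1$. A packet admitted in slot $j$ at time $t_j+X_j$ therefore blocks all of slot $j+1$, and it is delivered at time $t_{j+2}+X_j-c_j$. With independent standard exponential variables $E_j$, the admission offsets obey
\[
X_0=E_0/\rho_0,\qquad X_1=E_1/\rho_1,\qquad X_{j+2}=(X_j-c_j)_++E_{j+2}/\rho_{j+2}.
\]
Even indices describe the first copy and odd indices the second. For each copy the description is valid until its first \emph{miss}, meaning the first of its indices $j$ with $X_j\ge\ell_j$.

Let $G_j(x)$ be the probability that $X_j\ge x$ and that the same copy has no earlier miss. We claim that, for large $t_0$,
\begin{equation}\label{eq:G}
G_j(x)\le e^{-(\rho_j-3)x},\qquad0\le x\le\tfrac12.
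\end{equation}
This is clear for $j=0,1$. Assume it for $j$. For every $s\ge0$, the probability of no miss up to and including $j$, together with $X_j-c_j>s$, is at most $e^{-(\rho_j-3)(s+c_j)}$. (It is zero when $s+c_j>1/2$.) Conditioning on $E_{j+2}$ gives
\[
G_{j+2}(x)\le e^{-\rho_{j+2}x}\Big(1+\rho_{j+2}e^{-(\rho_j-3)c_j}\int_0^xe^{(\rho_{j+2}-\rho_j+3)s}\dd s\Big).
\]
Here $e^{(\rho_{j+2}-\rho_j)s}\le e$. The factor $\rho_{j+2}e^{-(\rho_j-3)c_j}$ tends to $1$ as $t_0\to\infty$, uniformly in $j$, so we may assume that it is at most $3/e$. The bracket is then at most $1+3\int_0^xe^{3s}\dd s=e^{3x}$, which proves \eqref{eq:G}.

Since $\rho_j\omega_{j-1}\le\log\rho_j+1$, we obtain
\[
G_j(\ell_j)\le e^2\sqrt{\rho_j}\,e^{-\rho_j/2}\le3\gamma(\rho_j).
\]
By \eqref{eq:small} we can choose $t_0$ so that each copy ever misses with probability at most $\eta/2$. Without a miss, the first copy admits a packet in every even slot and in no odd slot, and the second copy does the reverse. Finally, $\Delta(t_j+3/2)\le3/2$ if and only if a packet is admitted in $[t_j,t_j+1/2]$, that is, in slot $j$. Hence
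\[
\big|\Phi(t_j+3/2,3/2)-\hat\Phi(t_j+3/2,3/2)\big|\ge1-\eta\qquad\text{for all }j,
\]
which completes the proof. \hfill\IEEEQED

\end{document}
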